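# The Three Laws of Monopole Confinement in Yang–Mills–Higgs Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the least energy $V(L)$ of static monopoles at mutual distances of order $L$, for an arbitrary compact connected gauge group $G$, scalar representation and polynomial potential. If the set of vacua is compact, with any singularities, exactly three laws occur: $V(L)$ is bounded, of order $L/\log L$, or of order $L$. Two explicit subgroups of $\pi_1(G)$ decide which law holds. We also obtain sharp constants, which prove Yung's logarithmic law and the Y-law for three monopoles. All three laws occur in the models of fractional vortices.

## 1 Introduction

In the Abelian Higgs model, magnetic flux is squeezed into the vortex tubes of Abrikosov [1] and Nielsen and Olesen [16]. A monopole and an antimonopole at distance $L$ should therefore be joined by a tube, and their least energy should obey
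$$V(L)\approx\sigma L,\qquad\sigma>0.\tag{1.1}$$
Nambu [15], Mandelstam [14] and 't Hooft [20] proposed the dual of this effect as the cause of quark confinement, and Seiberg and Witten [18] realized it in supersymmetric gauge theory.

This picture has motivated an extensive existence theory for straight self-dual tubes. It includes the work of Jaffe and Taubes [10], Lieb and Yang [12], and Lin, Tarantello and Yang [13], who solved the master equations for the fractional vortices of Eto et al. [7]. Confinement itself, however, is a lower bound for the energy of all three-dimensional fields. Bogomol'nyi's identity gives such a bound for certain charges in self-dual models, but it is unavailable in general.

Moreover, (1.1) can fail when the vacua form a continuum. Using an approximate vortex profile, Yung [23] found the law $L/\log L$ on a Higgs branch of the Seiberg–Witten theory. For semilocal strings, a Coulomb law was proposed in [8, 19]. In the models of [7], part of the gauge symmetry is restored at singular vacua. We know of no earlier general criterion that decides which monopoles are confined, and by which law.

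Here we prove such a criterion for the classical energy. The main step is an energy gap on large spheres. It applies to torsion charges and to singular vacuum sets, where neither a flux integral nor a smooth projection onto the vacua is available. We prove it by subdividing the sphere and following holonomies in the universal cover of $G$. A single Newtonian potential then converts the gap into both confining lower bounds.

Several other ingredients come from earlier work. The logarithmic comparison profile is that of [23, 8]. The calibration in §8 follows Brezis, Coron and Lieb [5]. The use of grids and flat chains in §7 follows the work of Alberti, Baldo and Orlandi [2] and Canevari and Orlandi [6] on functionals without gauge fields. See also [3] for optimal networks and [17] for the self-dual Abelian model.

The theorems are stated in §2. We prove the gap in §3, the classification in §§4–5, and the sharp constants in §§6–8. In §9 we discuss non-compact vacuum sets.

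## 2 The static energy and confinement theorems

Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra. Let $G$ act orthogonally on a Euclidean space $X$, and let $W\ge0$ be an invariant polynomial on $X$. A *field* is a connection $A$ on a $G$-bundle, with curvature $F$, together with a section $\phi$ of the associated $X$-bundle. Its energy is
$$E(A,\phi)=\int\big(|F|^2+|D\phi|^2+W(\phi)\big).\tag{2.1}$$
Put $Z=W^{-1}(0)$. Fix a vacuum $z_0\in Z$, and let $H$ be its stabilizer and $Z_0$ its connected component in $Z$.

Let $\tilde G$ be the universal cover of $G$, with its bi-invariant distance $d$. The group $\Lambda=\pi_1(G)$ is a discrete central subgroup of $\tilde G$, and it classifies $G$-bundles over an oriented two-sphere. We write it additively when its elements are charges.

Fix distinct points $p_1,\dots,p_k\in\mathbb R^3$ and charges $\gamma_j\in\Lambda$ with $\sum\gamma_j=0$. To avoid infinite self-energies we remove the monopole cores and work on
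$$\Omega_L=\mathbb R^3\setminus\bigcup_j\overline{B_1(Lp_j)}.$$
Let $P\to\Omega_L$ be the bundle of class $\gamma_j$ around $Lp_j$. A smooth field on $P$ is *admissible* if it has finite energy and $\operatorname{dist}(\phi,Gz_0)\in L^6(\Omega_L)$. Define
$$V(L)=\inf\{E(A,\phi):(A,\phi)\text{ admissible}\}.\tag{2.2}$$
By mollification, Lipschitz fields may be used for comparison. Throughout, $L$ is large and $c,C>0$ are independent of $L$.

For an invariant semi-algebraic set $K\subset X$ containing $z_0$, put
$$I(K)=\{(g,z)\in\tilde G\times K:gz=z\}.$$
Let $N(K)$ be the smallest subset of $I(K)$ with the following properties:

- **(N1)** it contains $(1,z)$ for all $z\in K$;
- **(N2)** it is a union of path components of $I(K)$;
- **(N3)** if it contains $(g,z)$ and $(h,z)$, it contains $(gh,z)$.

By minimality $N(K)$ is invariant under $(g,z)\mapsto(g^{-1},z)$. Hence
$$\Gamma(K)=\{\gamma\in\Lambda:(\gamma,z_0)\in N(K)\}$$
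is a subgroup of $\Lambda$. We set
$$\Gamma_0=\Gamma(Gz_0),\qquad\Gamma_1=\Gamma(Z)=\Gamma(Z_0),\qquad\text{so that }\Gamma_0\subset\Gamma_1.$$
Over the orbit $Gz_0$, the set $N$ consists of the identity components of the stabilizers in $\tilde G$. Thus $\Gamma_0$ is the image of $\pi_1(H)$ in $\pi_1(G)$.

**Theorem 2.1.** *With the notation above:*

(i) *if every $\gamma_j$ lies in $\Gamma_0$, then $V(L)\le C$;*

(ii) *if every $\gamma_j$ lies in $\Gamma_1$ and some $\gamma_j\notin\Gamma_0$, then*
$$c\,\frac{L}{\log L}\le V(L)\le C\,\frac{L}{\log L};$$

(iii) *if some $\gamma_j\notin\Gamma_1$ and $Z_0$ is compact, then $cL\le V(L)\le CL$.*

No smoothness of $Z$, nondegeneracy of $W$ or relation between couplings is assumed. Compactness is needed only for the lower bound in (iii), and §9 shows that it cannot simply be omitted.

**Remark 2.2.** (a) If $Z_0$ is one orbit, then $\Gamma_1=\Gamma_0$ and we recover the expected alternative between the Coulomb and Meissner phases. If $Z$ is a cone, then $\Gamma_1=\Lambda$, so confinement is never linear.

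(b) If all stabilizers on $K$ are finite, then $\Gamma(K)=0$. Indeed, suppose that $g_n=\exp(s_n\zeta_n)$ fixes $z_n\to z$, with $|\zeta_n|=1$ and $0<s_n\to0$. Then a limit of the $\zeta_n$ annihilates $z$, which is impossible. So $\{1\}\times K$ is open and closed in $I(K)$, and equals $N(K)$.

(c) The group $\Gamma_1$ can be larger than the group generated by loops in stabilizers. Let $G=\mathbb R^2/\mathbb Z^2$ act on $\mathbb C^2$ with charges $(1,1)$ and $(1,-1)$, and let $Z=S^3$. Loops in stabilizers generate only the subgroup spanned by $(1,\pm1)$. Each of $(\frac12,\pm\frac12)\in\tilde G$ acts trivially on $X$ and lies in the identity component of some stabilizer. By (N2) and (N3), their sum $(1,0)$ lies in $\Gamma_1$. This flux escapes linear confinement by splitting into two fractional vortices.

The next theorem identifies the constant in the logarithmic law.

**Theorem 2.3.** *Let $k=2$, $|p_1-p_2|=1$, $\gamma=\gamma_1\ne0$, and let $H$ be finite. Let $\rho$ be the infimum of the lengths of paths in $Z$ from $z_0$ to a vacuum whose stabilizer has positive dimension. Define $\rho_\gamma$ in the same way, using vacua whose stabilizer contains a loop of class $\gamma$. Then*
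$$2\pi\rho^2\le\liminf_{L\to\infty}\frac{\log L}{L}V(L)\le\limsup_{L\to\infty}\frac{\log L}{L}V(L)\le2\pi\rho_\gamma^2.$$

For $G=U(1)$ we have $\rho=\rho_\gamma$. In the model of [23], $\rho=|z_0|$, and we obtain Yung's formula $V(L)\sim2\pi|z_0|^2L/\log L$. We do not determine the constant when $\rho<\rho_\gamma$.

A *planar field of flux $\theta\in\Lambda$* is a field over $\mathbb R^2$ that equals $(0,z_0)$ in a trivialization outside a compact set, the resulting bundle over $S^2$ having class $\theta$. The *tension* $\sigma(\theta)$ is the infimum of the energies of such fields. It is finite, even and subadditive.

A *network* is a finite set of oriented segments $e$ with charges $\theta_e\in\Lambda$, such that the net outgoing charge is $\gamma_j$ at $p_j$ and zero at all other points. After subdivision we may assume that segments meet only at endpoints. Put
$$\mathcal M=\inf_{\text{networks}}\sum_e\sigma(\theta_e)\,|e|.$$

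**Theorem 2.4.** *Suppose that $H$ is connected and $W\ge c\min\{1,\operatorname{dist}(\cdot,Gz_0)^2\}$. Then*
$$\lim_{L\to\infty}V(L)/L=\mathcal M.$$

Take, for example, $G=SU(3)/\mathbb Z_3$ with $H$ trivial, and three monopoles of charge $1\in\mathbb Z_3$. Then $\mathcal M$ is $\sigma(1)>0$ times the length of the Steiner tree of the three points. This is the Y-law, seen numerically in a related dual superconductor model in [11].

Finally we return to the models of [7, 13]. For integer charges, let $\ell$ be the *minimal connection*, that is, the least total length of a matching between the positive and negative units of charge.

**Theorem 2.5.** (i) *Let $U(1)$ act on $\mathbb C^2$ with charges $m,n\ge1$, and let the energy density be*
$$\frac1\lambda|F|^2+|D\phi|^2+\frac\lambda4\big(m|\phi_1|^2+n|\phi_2|^2-\xi\big)^2,\qquad\lambda,\xi>0.$$
*Then $V(L)/L\to2\pi\xi\ell$ for every vacuum $z_0$.*

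(ii) *Let $U(1)^2$ act on $\mathbb C^3$ with charges $(m,0),(1,1),(1,-1)$, where $m\ge1$, and let $Z$ be given by*
$$m|\phi_1|^2+|\phi_2|^2+|\phi_3|^2=\xi_1,\qquad|\phi_2|^2-|\phi_3|^2=\xi_2,\qquad\xi_1>|\xi_2|.$$
*Consider two monopoles at distance $L$ with charges $\pm(\gamma',\gamma'')\neq0$.*

- *If $\xi_2\ne0$ or $\gamma'\ne0$, then $cL\le V(L)\le CL$.*
- *If $\xi_2=0$ and $\gamma'=0$, let $\rho$ be the distance within $Z$ from $z_0$ to the circle $\phi_2=\phi_3=0$. Then $V$ is bounded when $\rho=0$, and $V(L)\sim2\pi\rho^2L/\log L$ when $\rho>0$.*

The case $m=n=1$ of (i) is the semilocal model. Thus the Coulomb law proposed in [8, 19] does not hold for the static energy (2.2), however widely the flux spreads.

## 3 Proof of the energy gap

In this section and the next, $K\subset X$ is a compact, connected, invariant semi-algebraic set containing $z_0$. Semi-algebraic sets have finitely many components and are locally connected by piecewise analytic paths [4]. Since $G$ and its representations are real algebraic, this applies to $I(K)/\Lambda\subset G\times X$. For $\eta>0$ let
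$$I_\eta=\{(g,v)\in\tilde G\times X:\operatorname{dist}(v,K)\le\eta,\ |gv-v|\le\eta\}.$$

**Lemma 3.1.** *For small $\eta>0$, certain pairs in $I_\eta$ can be designated as trivial in such a way that:*

(a) *if $(g,v)\in I_\eta$ and $d(g,1)\le\eta$, then $(g,v)$ is trivial;*

(b) *if $(g,v)$ is trivial, $a\in\tilde G$, $|v'-av|\le\eta$ and $(aga^{-1},v')\in I_\eta$, then $(aga^{-1},v')$ is trivial;*

(c) *if $(g,v)$ and $(h,v)$ are trivial and $(gh,v)\in I_\eta$, then $(gh,v)$ is trivial;*

(d) *if $\gamma\in\Lambda$ and $(\gamma,v)$ is trivial, then $\gamma\in\Gamma(K)$.*

**Proof.** The group $\Lambda$ acts isometrically on $I(K)$, with compact and locally path connected quotient. Hence there is $d_0>0$ such that two points of $I(K)$ at distance less than $d_0$ lie in the same path component. Call a pair trivial if its distance from $N(K)$ is less than $d_0/2$.

Let $(g_n,v_n)\in I_{\eta_n}$ with $\eta_n\to0$. Along a subsequence, $g_n=\lambda_ng_n'$ with $\lambda_n\in\Lambda$ and $(g_n',v_n)\to(g,z)\in I(K)$. By (N2) and the choice of $d_0$, for large $n$,
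$$(g_n,v_n)\text{ is trivial}\iff(\lambda_ng,z)\in N(K).\tag{3.1}$$

Suppose that one of (a)–(d) fails for a sequence $\eta_n\to0$, and apply (3.1) to each pair involved.

In (a) the limit is $(1,z)$, which contradicts (N1).

In (b) we may assume that $a_n$ converges to some $a$ modulo $\Lambda$. Since $\tilde G$ is connected, $(\lambda_ng,z)$ and $(\lambda_naga^{-1},az)$ are joined by a path in $I(K)$. This contradicts (N2).

In (c) the two limits lie over the same point $z$, which contradicts (N3).

In (d) we obtain $(\gamma_n,z)\in N(K)$. Moving $z$ to $z_0$ inside $K$ gives $\gamma_n\in\Gamma(K)$, again a contradiction. ∎

Let $Q$ be an oriented, piecewise smooth disc in the domain of a field, and let $x\in\partial Q$. Trivialize the bundle over $Q$, and solve the parallel transport equation around $\partial Q$ in $\tilde G$. This gives a lifted holonomy $g_{Q,x}\in\tilde G$. The pair $(g_{Q,x},\phi(x))$ is well defined up to the action of $\tilde G$. We have the standard estimates
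$$d(g_{Q,x},1)\le\int_Q|F|,\qquad|g_{Q,x}\phi(x)-\phi(x)|\le\int_{\partial Q}|D\phi|.\tag{3.2}$$

Moving the base point to $y\in\partial Q$ conjugates the holonomy by the parallel transport $a$ from $x$ to $y$, and $|\phi(y)-a\phi(x)|\le\int_{\partial Q}|D\phi|$. If an arc issuing from $x$ cuts $Q$ in two, then $g_{Q,x}$ is the product of the holonomies of the two parts. On a sphere, the product of the holonomies of two complementary hemispheres is the class of the bundle, up to a sign convention.

**Lemma 3.2.** *Let $\gamma\in\Lambda\setminus\Gamma(K)$. There are $\delta,\varepsilon,c_0>0$ and $r_0>3$ with the following property. Suppose that a field is defined on a bundle of class $\gamma$ over a round sphere $S_r$ of radius $r\ge r_0$, and that*
$$e:=\int_{S_r}\big(|F|^2+|D\phi|^2\big)\le\varepsilon.$$
*Then the set $\{\operatorname{dist}(\phi,K)\ge\delta\}$ has area at least $c_0$.*

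**Proof.** Take $\eta$ from Lemma 3.1 and put $\delta=\eta/3$. Write $u=|D\phi|$ and $b=\operatorname{dist}(\phi,K)$, so that $|\nabla b|\le u$.

By averaging, some great circle has $\int u\le C\sqrt e$. Identify each of its hemispheres with a square of side $r$, by a piecewise smooth map with absolute bi-Lipschitz constant.

We subdivide each square repeatedly. If a rectangle $Q$ has longer side $s>3$, cut it by a segment parallel to its shorter side, through the middle third. By averaging and the Cauchy–Schwarz inequality, the cut can be chosen so that
$$\int_{\rm cut}u\le\frac3s\int_Qu\le C\sqrt e.$$
Aspect ratios never exceed $3$, and the process ends with rectangles whose sides lie in $[1,3]$. Each side of each rectangle is part of a single cut or of the great circle. Therefore
$$\int_{\partial Q}u\le C\sqrt e\quad\text{for every rectangle }Q\text{, at every stage.}\tag{3.3}$$

Suppose that every final rectangle has a boundary point where $b\le2\delta$. Any rectangle $Q$ shares a corner with a final one, so $b\le2\delta+C\sqrt e$ on $\partial Q$. For small $\varepsilon$, (3.2) and (3.3) place all the pairs $(g_{Q,x},\phi(x))$ in $I_\eta$.

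By (b), the triviality of such a pair does not depend on $x\in\partial Q$. By (3.2) and (a), the pairs of the final rectangles are trivial. By (c), applied at an endpoint of each cut, triviality passes from two rectangles to their union. No error accumulates in this induction, because (3.3) holds anew at each stage. So both hemispheres give trivial pairs, and (c) and (d) yield $\gamma\in\Gamma(K)$. This is a contradiction.

Hence $b>2\delta$ on the boundary of some final rectangle $Q$. A horizontal segment across $Q$ that meets $\{b<\delta\}$ has $\int u^2\ge\delta^2/3$. Such segments fill an area at most $Ce/\delta^2$, which is at most $1/2$ for small $\varepsilon$. Since $Q$ has area at least $1$, the lemma follows. ∎

## 4 Proof of Theorem 2.1: lower bounds

The conclusion of Lemma 3.2 persists when $\delta$ is decreased. We now combine it over concentric spheres.

**Lemma 4.1.** *Suppose that $\gamma_j\notin\Gamma(K)$. Take $\delta$ from Lemma 3.2, and put $a=\min_{i\ne j}|p_i-p_j|$. For each admissible field, of energy $E$, there is a function $U$ on $\mathbb R^3$ with*
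$$\|\nabla U\|_\infty\le C,\qquad\|\nabla U\|_2^2\le aL\Big(\frac{\log L}{2\pi}+C\Big),\tag{4.1}$$
*and with the following property. If $f\ge0$ is a bounded invariant Lipschitz function on $X$, with $f(z_0)=0$ and $f\ge t\ge0$ on $\{\operatorname{dist}(\cdot,K)\ge\delta\}$, then*
$$t\,(aL-CE-C)\le\int_{\Omega_L}|\nabla(f\circ\phi)|\,|\nabla U|+C\sup f.\tag{4.2}$$

**Proof.** Put the origin at $Lp_j$. Let $J$ be the set of $r\in[r_0,aL-3]$ for which the restriction of the field to $S_r$ has $e\le\varepsilon$. Then $|J|\ge aL-C-E/\varepsilon$.

For $r\in J$, let $\nu_r$ be normalized area measure on $S_r\cap\{\operatorname{dist}(\phi,K)\ge\delta\}$. Its density is at most $1/c_0$. Set
$$\nu=\int_J\nu_r\,dr,\qquad U(x)=\int\frac{d\nu(y)}{4\pi|x-y|}.$$
Let $s=|r-|x||$. Every $y\in S_r$ has $|x-y|\ge s$, and $\nu_r(B_\tau(x))\le C\tau^2$ for all $\tau>0$. Consequently
$$\int\frac{d\nu_r(y)}{|x-y|}\le\min\Big\{\frac1s,\,C\Big\},\qquad\int\frac{d\nu_r(y)}{|x-y|^2}\le\min\Big\{\frac1{s^2},\,C\Big(1+\log^+\frac1s\Big)\Big\}.$$
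Integration in $r$ gives $U\le(2\pi)^{-1}\log L+C$ and $|\nabla U|\le C$. Since $\|\nabla U\|_2^2=\int U\,d\nu$, we obtain (4.1).

Let $\chi$ be a cutoff that vanishes near the removed balls and equals $1$ outside the balls $B_2(Lp_i)$. The function $h=\chi\cdot(f\circ\phi)$ lies in $L^6(\mathbb R^3)$ and has its gradient in $L^2$. Hence
$$t|J|\le\int h\,d\nu=\int\nabla h\cdot\nabla U.$$
The term containing $\nabla\chi$ is at most $C\sup f$. This proves (4.2). ∎

For part (ii), take $K=Gz_0$ and $f=\min\{\delta,\operatorname{dist}(\cdot,K)\}$. Then $|\nabla(f\circ\phi)|\le|D\phi|$. The $L^2$ bound in (4.1) gives
$$\delta(aL-CE-C)\le C(EL\log L)^{1/2}+C,$$
so $E\ge cL/\log L$.

For part (iii), take $K=Z_0$. Decrease $\delta$ so that no other component of $Z$ comes within distance $\delta$ of $Z_0$. By compactness, $W\ge w>0$ wherever $\delta/2\le\operatorname{dist}(\cdot,Z_0)\le\delta$. Let $f$ be the piecewise linear function of this distance that is $0$ below $\delta/2$ and $1$ above $\delta$. Then
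$$|\nabla(f\circ\phi)|\le C|D\phi|\sqrt{W(\phi)}\le C\big(|D\phi|^2+W(\phi)\big).$$
The $L^\infty$ bound in (4.1) gives $aL-CE-C\le CE+C$, so $E\ge cL$.

## 5 Proof of Theorem 2.1: upper bounds

For part (i), let $\mathbb T$ be a maximal torus of $H$. Each $\gamma_j$ is represented by a loop in $\mathbb T$. Take $\phi\equiv z_0$, and superpose the corresponding Dirac monopole connections with structure group $\mathbb T$. Each has curvature $O(|x-Lp_j|^{-2})$, so the energy on $\Omega_L$ is bounded.

The upper bound in (iii) follows from the next lemma.

**Lemma 5.1.** *Given a network and planar fields $\Phi_e$ of flux $\theta_e$, we have*
$$V(L)\le L\sum_e|e|\,E(\Phi_e)+C.$$

**Proof.** Place $\Phi_e$, extended constantly, in a tube around the segment $Le$, and use $(0,z_0)$ elsewhere. The tubes are disjoint outside balls of a fixed radius around the vertices.

On the boundary of such a ball, the class of the bundle is the net outgoing charge. The bundle therefore extends over the ball, with the core removed if the vertex is a monopole. Extend the connection and section in any smooth way. These extensions are independent of $L$. ∎

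For part (ii) we need tubes of small energy. Let $(g,z)\in I(Z)$. Call a smooth path $a:[0,2\pi]\to\tilde G$ a *path to $g$* if it equals $1$ near $0$ and $g$ near $2\pi$. With $D=d+A$ and polar angle $\vartheta$, define on the punctured plane
$$\Phi_{a,z}=\big(-a'(\vartheta)a(\vartheta)^{-1}d\vartheta,\ a(\vartheta)z\big).$$
This field is smooth because $gz=z$, and its energy density vanishes. It equals $(0,z)$ in the sectors adjoining the positive axis where $a$ is constant.

**Lemma 5.2.** *Let $(g,z)\in N(Z)$, and let $a$ be a path to $g$. For all large $R$ there is a field $\Phi^R$ on the trivial bundle over $\mathbb R^2$ such that:*

- *$\Phi^R=\Phi_{a,z}$ for $|x|\ge R$;*
- *its components are bounded in $C^1$, uniformly in $R$;*
- *$E(\Phi^R)\le C/\log R$.*

**Proof.** Let $N'$ be the set of pairs in $I(Z)$ for which the conclusion holds for some $a$. We verify (N1)–(N3) for $N'$. The constant field gives (N1).

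For (N2), let $(g(t),z(t))$, $0\le t\le1$, be a path in $I(Z)$ starting in $N'$. Since $I(Z)/\Lambda$ is semi-algebraic, we may take the path smooth and constant near its ends. Since $\tilde G$ is simply connected, any given paths to $g(0)$ and $g(1)$ are joined by a smooth family $a(\cdot,t)$ of paths to $g(t)$, independent of $t$ near $0$ and $1$.

On $B_{\sqrt R}$ use the field given for $(g(0),z(0))$. On the annulus $\sqrt R\le|x|\le R$ put
$$A=-(\partial_\vartheta a)a^{-1}d\vartheta,\qquad\phi=a(\vartheta,t)z(t),\qquad t=\frac{\log(|x|^2/R)}{\log R}.$$
There $W(\phi)=0$, the angular covariant derivative vanishes, and
$$|D\phi|\le\frac{C}{|x|\log R},\qquad|F|\le\frac{C}{|x|^2\log R}.$$
The added energy is at most $C/\log R$, and the $C^1$ bounds hold. This proves (N2). Taking $(g(t),z(t))$ constant shows also that $a$ may be prescribed.

For (N3), let $(g_1,z),(g_2,z)\in N'$. Choose a path $a_1$ to $g_1$ that varies only for $\pi/6<\vartheta<\pi/3$, and a path $a_2$ to $g_2$ that varies only for $2\pi/3<\vartheta<5\pi/6$. Put $s=R/8$. Center the corresponding fields of radius $s$ at $c_1=(2s,0)$ and $c_2=(-2s,0)$.

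The first differs from $(0,z)$ only in the right half-plane, and the second only in the left half-plane. They therefore combine into one field. For $|x|\ge4s$, replace the angle $\arg(x-c_i)$ by
$$\arg\big(x-\chi(|x|/s)\,c_i\big),$$
where $\chi$ decreases smoothly from $1$ to $0$ on $[4,8]$. This creates no energy, keeps the two supports apart, and preserves the $C^1$ bounds. For $|x|\ge R$ the result is $\Phi_{a_2a_1,z}$, and $a_2a_1$ is a path to $g_2g_1$. ∎

If $\theta\in\Gamma_1$, the lemma applied to $(\theta,z_0)$ gives planar fields of flux $\theta$. In particular $\sigma(\theta)=0$.

Suppose now that all $\gamma_j\in\Gamma_1$. Joining $p_1,\dots,p_k$ in order, with the partial sums as charges, gives a network with charges in $\Gamma_1$. Fix a large $R_0$ and put $R=L^{1/4}$. Repeat the construction of Lemma 5.1, using $\Phi^{R_0}$ within distance $CR$ of the vertices and $\Phi^R$ on the rest of each tube. For large $C$ the thick tubes are disjoint.

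Join $\Phi^{R_0}$ to $\Phi^R$ by linear interpolation of their components over a unit length. They agree outside $B_R$ and are bounded in $C^1$, so each transition costs at most $CR^2$. Thus
$$V(L)\le\frac{CL}{\log R}+CR^2\le\frac{CL}{\log L}.$$
Theorem 2.1 is proved.

Together with Lemma 5.1, it also settles which strings have positive tension: *when $Z_0$ is compact, $\sigma(\theta)>0$ if and only if $\theta\notin\Gamma_1$.*

## 6 Proof of Theorem 2.3

**The lower bound.** Fix $0<t<\rho$. Let $B$ be the set of points joined to $Gz_0$ by a path in $Z$ of length at most $t$. It is compact, connected and invariant. It is disjoint from the closed algebraic set $Y$ of points of $X$ whose stabilizer has positive dimension.

Let $K$ be the component containing $z_0$ of
$$\{v:|v|\le s^{-1},\ \operatorname{dist}(v,Y)\ge s\}.$$
For small $s$ this is a neighborhood of $B$. By Remark 2.2(b), $\Gamma(K)=0$.

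Put $w=\min\{W,1\}$. For $M>0$ define
$$f_M(v)=\min\Big\{t,\ \inf\int(1+Mw)\,d\mathrm s\Big\},$$
where the infimum is over paths in $X$ from $Gz_0$ to $v$, and $d\mathrm s$ is arc length.

We claim that $f_M=t$ outside $K$ for large $M$. Otherwise there are paths from $Gz_0$ to $X\setminus K$, of length less than $t$, with $\int w\,d\mathrm s\le t/M\to0$. A subsequence converges uniformly to a path in $Z$ of length at most $t$. Its endpoint lies in $B$ but not in the interior of $K$, a contradiction.

Fix such an $M$. We have $|\nabla(f_M\circ\phi)|\le(1+Mw(\phi))|D\phi|$ and $\int w(\phi)|D\phi|\le E$. Lemma 4.1, with $a=1$, gives
$$t(L-CE-C)\le\sqrt E\,\Big(\frac{L\log L}{2\pi}+CL\Big)^{1/2}+CME+C.$$
We may assume $E=O(L/\log L)$, since otherwise there is nothing to prove. It follows that $E\ge(2\pi t^2-o(1))L/\log L$. Now let $t\uparrow\rho$.

**The upper bound.** Let $z:[0,1]\to Z$ be a path of constant speed $\rho'$, ending at $z_0$, such that the stabilizer of $z(0)$ contains a loop of class $\gamma$. We may take this loop to be a homomorphism from $U(1)$.

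Place the monopoles at $0$ and $(0,0,L)$. Let $s(x)$ be the distance to the segment joining them, and put $r=\log L$. Choose a smooth function $\beta$ on $(0,L)$ with bounded derivative and
$$c\min\{r,x_3,L-x_3\}\le\beta(x_3)\le\tfrac12\min\{r,x_3,L-x_3\}.$$
Take a smooth two-form of integral $2\pi$, supported in the unit disc. Pull it back by $x\mapsto(x_1,x_2)/\beta(x_3)$, and extend it by zero.

The resulting form is smooth and closed on $\Omega_L$, is supported in $\{s<r\}$, and has periods $\pm2\pi$ around the monopoles. It is therefore the curvature of a $U(1)$-connection, which induces a connection on $P$. Its energy satisfies
$$\int|F|^2\le C\int_{1/2}^{L-1/2}\beta^{-2}\,dx_3\le C+\frac{CL}{r^2}.$$

On the simply connected set $\{s\ge r\}$ the $U(1)$-connection is flat, so we may choose a parallel trivialization there. Put $\phi=z(0)$ on $\{s\le r\}$, which is possible because $U(1)$ fixes $z(0)$. On $\{s\ge r\}$ put
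$$\phi=z\Big(\min\Big\{1,\frac{\log(s/r)}{\log(L/r)}\Big\}\Big).$$
Then $W(\phi)=0$. The level sets of $s$ have area $2\pi sL+4\pi s^2$, so
$$\int|D\phi|^2=\frac{2\pi\rho'^2L}{\log(L/r)}+O\Big(\frac L{\log^2L}\Big).$$
Letting $\rho'\downarrow\rho_\gamma$ completes the proof.

## 7 Proof of Theorem 2.4

Here $Z=G/H$ is a compact manifold, and $\pi_1(Z)=\Lambda/\Gamma_0$ because $H$ is connected. By Lemma 5.2, $\sigma$ descends to $\pi_1(Z)$. A network with charges in $\pi_1(Z)$ lifts to one with charges in $\Lambda$ at the same cost, after adding segments with charges in $\Gamma_0$. So we may use charges in $\pi_1(Z)$.

Lemma 5.1 gives $\limsup V(L)/L\le\mathcal M$. It remains to prove the lower bound.

Let $\Pi$ be the nearest-point projection onto $Z$, which is smooth and equivariant near $Z$. For $\theta\in\pi_1(Z)$, let $|\theta|$ be the length of a shortest loop in the class $\theta$. This is comparable to a word norm, so subadditivity gives $\sigma(\theta)\le C|\theta|$.

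**Step 1: regularization.** Take an admissible field of energy $E$. Let $\hat\phi$ be a smooth, bounded, radial truncation of $\phi$, with $|D\hat\phi|\le|D\phi|$ and $\hat\phi=\phi$ wherever $\operatorname{dist}(\phi,Z)\le1$. At distance more than $2$ from the points $Lp_j$, define
$$\psi(x)=\frac1{|B_1|}\int_{B_1}\mathcal P_{x+h\to x}\,\hat\phi(x+h)\,dh,$$
where $\mathcal P$ is parallel transport along the segment.

For fixed $h$, the integrand differs from $\hat\phi(x)$ by at most $\int_0^1|D\phi|(x+th)\,dt$. Its covariant derivative is bounded by $|D\phi|(x+h)+C\int_0^1|F|(x+th)\,dt$. Hence
$$\int\big(|D\psi|^2+|\psi-\hat\phi|^2\big)\le CE.\tag{7.1}$$

In the radial gauge centered at $x$, the value $\psi(x)$ is the mean of $\hat\phi$ over $B_1(x)$. In this gauge $|A(x+h)|\le\int_0^1t|F|(x+th)\,dt$, so $\|A\|_2\le C\|F\|_2$ on that ball. The Poincaré inequality and the hypothesis on $W$ give
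$$\operatorname{dist}(\psi(x),Z)^2\le C\,E(B_1(x)),$$
where $E(B_1(x))$ is the energy in the ball.

Call $x$ *good* if its distance from every $Lp_j$ exceeds $2$ and $E(B_1(x))$ is less than a small fixed constant. The section $\Pi\psi$ is smooth on the good set. The remaining points, called *bad*, are covered by $C(E+1)$ balls of radius $2$.

**Step 2: a discrete network.** Take a translate of the unit cubical grid. Merge the block of $9^3$ cubes around each monopole into one cell, with center declared to be $Lp_j$.

Define a $Z$-valued section $s$ on the one-skeleton as follows. Use $\Pi\psi$ at good vertices and on entirely good edges. Choose it arbitrarily at the other vertices, and interpolate on the other edges with $\int|Ds|\le C$.

For each face $f$, let $\theta_f\in\pi_1(Z)$ be the class of $s$ on $\partial f$ in a trivialization over $f$. It vanishes if $f$ is entirely good. Comparing $s$ with parallel transport and using (3.2), we get
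$$|\theta_f|\le C\Big(\int_{\partial f}|Ds|+\int_f|F|\Big)\le C\Big(1+\int_{\partial f}|D\psi|^2+\int_f|F|^2\Big).$$
By (7.1) and averaging, some translate of the grid satisfies
$$\sum_f|\theta_f|\le C(E+1).\tag{7.2}$$

Give the charge $\theta_f$ to the segment joining the centers of the two cells adjacent to $f$. The sum of the $\theta_f$ over the boundary of a cell is the image of the class of $P$ on that boundary. We thus obtain a network $\mathcal T$ for the points $Lp_j$, lying within a bounded distance of the bad set.

Let $\Delta$ be a flat disc in general position that stays away from the merged cells, and whose boundary is at distance at least a large fixed constant from the bad set. Then the intersection number $\mathcal T\cdot\Delta$ is the class of $\Pi\psi$ on $\partial\Delta$. Indeed, pushing $\Delta$ onto the two-skeleton changes neither quantity, and for a sum of faces the identity holds by definition.

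Apply (7.2) to a field from Lemma 5.1 for two monopoles with charges $\pm\theta$ on a coordinate axis. Each grid plane between them carries total charge $\theta$. Letting $L\to\infty$ gives $|\theta|\le C\sigma(\theta)$. So $\sigma$ is a norm on $\pi_1(Z)$ with finite balls.

**Step 3: the energy of a disc.** Let $\Delta$ be as above, of radius at least $1$, and put
$$q=\int_{\partial\Delta}\big(|D\phi|^2+W(\phi)+|D\psi|^2+|\psi-\hat\phi|^2\big).$$
We claim that, when $q$ is small, the planar energy of $\Delta$ satisfies
$$E(\Delta)\ge\sigma(\mathcal T\cdot\Delta)-Cq.\tag{7.3}$$

By the one-dimensional Sobolev inequality, $\operatorname{dist}(\phi,Z)$ and $|\psi-\phi|$ are uniformly small on $\partial\Delta$. So $\Pi\phi$ has class $\mathcal T\cdot\Delta$ there.

Since $H$ is connected, we may trivialize over $\partial\Delta$ so that $\Pi\phi=z_0$. Extend this trivialization to a collar by radial parallel transport. On the circle write $\phi=z_0+n$, with $n$ normal to $Z$ at $z_0$. Split the tangential component of $A$ as $A^H+A^\perp$, with $A^H$ in the Lie algebra of $H$ and $A^\perp$ orthogonal to it. Then
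$$D_\tau\phi=(n'+A^Hn)+A^\perp(z_0+n).$$
The first term is normal, while $A^\perp z_0$ is tangent and has size comparable to $|A^\perp|$. Hence
$$|A^\perp|+|n'+A^Hn|\le C|D_\tau\phi|,\qquad|n|^2\le CW(\phi).$$

Cut off $A^\perp$ and $n$ linearly across an outer collar of width $1$. This costs at most $Cq$. Then cut off $A^H$ across a very wide annulus, keeping $\phi=z_0$. This costs arbitrarily little. The result is a planar field whose flux projects to $\mathcal T\cdot\Delta$, which proves (7.3).

**Step 4: passage to the limit.** We use flat chains with coefficients in the normed group $(\pi_1(Z),\sigma)$, and the following facts from [9, 21, 22].

- Polyhedral chains with bounded mass, fixed boundary and supports in a fixed ball subconverge in the flat norm. Mass is lower semicontinuous on open sets.
- A one-chain $T$ of finite mass is rectifiable, with mass measure $\|T\|=\sigma(\theta)\mathcal H^1$ on a rectifiable set. At $\|T\|$-almost every $x$, its blow-ups converge to a line of multiplicity $\theta(x)$.
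- Flat convergence implies convergence in measure of intersection numbers with coaxial discs that avoid the boundaries, parametrized by height and radius.

The last fact follows from the slicing inequality, because nonzero coefficients have norm bounded below.

Take a sequence $L\to\infty$ and admissible fields with $E\le CL$. Shrink space by the factor $L$. Let $T_L$ be the rescaled network, and let $\mu_L$ be the rescaled energy measure divided by $L$. By (7.2), the masses and total lengths of the $T_L$ are bounded. Pass to a subsequence along which $\mu_L\to\mu$ and $\|T_L\|\to\mu'$ locally weakly.

The radii of the spheres $\partial B_R$ that meet $T_L$ form a set of bounded measure. So we can choose $R>\max|p_j|$ such that $\mu'(\partial B_R)=0$ and $\partial B_R$ misses $T_L$ along a subsequence. The restrictions of $T_L$ to $B_R$ then subconverge to a chain $T$. It has the boundary of a network, and $\|T\|(\partial B_R)=0$.

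Consider a closed circular cylinder $\mathcal C\subset B_R\setminus\{p_1,\dots,p_k\}$. Let $\Delta(t,r)$ be its coaxial disc at height $t$ with radius $r$. The bad set is covered by $CL$ balls of rescaled radius $2/L$. So the parameters $(t,r)$ for which the boundary circle is too close to it form a set of measure $O(1/L)$. By (7.1) and Fubini's theorem, the unscaled quantity $q$ satisfies $\iint q\,dt\,dr\le C/L$.

Pass to almost everywhere convergent subsequences. Then (7.3) and Fatou's lemma give
$$\mu(\mathcal C)\ge\int\sigma\big(T\cdot\Delta(t,r)\big)\,dt\qquad\text{for almost every admissible radius }r.\tag{7.4}$$

Let $x$ be a point where $T$ has a tangent line. Apply (7.4) to cylinders centered at $x$ along this line, with half-height $h\to0$ and radius $\kappa h$. The intersection number equals $\theta(x)$ outside a proportion $o(1)$ of the parameters. Hence
$$\mu\big(\overline{B_{h\sqrt{1+\kappa^2}}(x)}\big)\ge(2-o(1))\,h\,\sigma(\theta(x)).$$
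Letting $\kappa\to0$ and differentiating measures, we obtain $\mu\ge\|T\|$. So $\liminf E/L$ is at least the mass of $T$.

Finally, by the definition of mass, there are polyhedral chains $T_n\to T$ whose masses converge to that of $T$. We can write $\partial T_n-\partial T=Q_n+\partial R_n$, with $Q_n$ and $R_n$ polyhedral and of mass tending to zero. Since the norm is discrete, $Q_n=0$ for large $n$. Then $T_n-R_n$ is a network, so the mass of $T$ is at least $\mathcal M$. The theorem follows.

## 8 Proof of Theorem 2.5

For (i), write $(q_1,q_2)=(m,n)$, $D\phi_i=d\phi_i-\mathrm iq_iA\phi_i$ and $F=dA$. Put
$$\mu=\sum q_i|\phi_i|^2,\qquad j=\sum\operatorname{Im}(\bar\phi_iD\phi_i),\qquad\omega=\xi F+dj.$$
On any oriented plane, Bogomol'nyi's identity writes the planar energy density as
$$\sum_i|D_1\phi_i+\mathrm iD_2\phi_i|^2+\Big(\frac{F_{12}}{\sqrt\lambda}+\frac{\sqrt\lambda}2(\mu-\xi)\Big)^2+\omega_{12}.\tag{8.1}$$
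So $|\omega|$ is bounded by the energy density. The form $\omega$ is closed, with period $2\pi\xi\gamma_j$ around $Lp_j$.

By Kantorovich duality there is a compactly supported $1$-Lipschitz function $\zeta$, constant on each $B_2(Lp_j)$, with $\sum\gamma_j\zeta(Lp_j)\ge L\ell-C$. Stokes' theorem gives
$$E\ge\Big|\int d\zeta\wedge\omega\Big|\ge2\pi\xi(L\ell-C).$$

For the converse, write $z_0=(z_1,z_2)$. By [13, Theorem 2.1], the master equation
$$\Delta u=\lambda\big(m|z_1|^2e^{mu}+n|z_2|^2e^{nu}-\xi\big)+4\pi\delta_0$$
has a solution on $\mathbb R^2$ that decays exponentially. By elliptic estimates, so do its derivatives.

Put $\phi_i=z_ie^{q_i(u/2+\mathrm i\vartheta)}$, and choose $A$ so that the first term of (8.1) vanishes. Then the second term vanishes too, and the energy is $2\pi\xi$. Cutting off $u$ at a large radius gives $\sigma(1)\le2\pi\xi$. Lemma 5.1, applied to a minimal connection, proves (i).

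For (ii), note that $Z$ is compact and connected. Any two of the three charge vectors are independent. So a vacuum with a stabilizer of positive dimension has only one nonzero component. Since $\xi_1>|\xi_2|$, this happens exactly when $\xi_2=0$ and $\phi_2=\phi_3=0$. If $\xi_2\ne0$, Remark 2.2(b) gives $\Gamma_1=0$, and Theorem 2.1(iii) applies.

Let $\xi_2=0$, and write $\tilde G=\mathbb R^2$ and $\Lambda=\mathbb Z^2$. Suppose that $(\alpha,\beta)$ fixes a vacuum. If $\phi_1\ne0$, then $m\alpha\in\mathbb Z$. If $\phi_1=0$, then $\phi_2$ and $\phi_3$ are nonzero, so $2\alpha\in\mathbb Z$.

Thus $\alpha$ is locally constant on $I(Z)$, and the subset $\{\alpha=0\}$ satisfies (N1)–(N3). Hence $\Gamma_1\subset\{0\}\times\mathbb Z$, and charges with $\gamma'\ne0$ are linearly confined.

On the circle $\phi_2=\phi_3=0$, the stabilizer contains the second factor $U(1)$. Off that circle it is finite. The two remaining assertions therefore follow from Theorem 2.1(i) and from Theorem 2.3 with $\rho_\gamma=\rho$.

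## 9 Degenerate cases: non-compact vacuum sets

Parts (i) and (ii) of Theorem 2.1, and Theorem 2.3, were proved without any compactness assumption. We close with two observations on part (iii).

(i) *The linear law may fail when the vacua run away to infinity.* Let $U(1)$ act on $(v,s)\in\mathbb C\times\mathbb R$, with $v$ of charge one and $s$ neutral, and let $W=(s|v|^2-1)^2$. The action on $Z$ is free, so $\Gamma_1=0$.

Take $s\equiv\tau^{-2}$ and $v=\tau\min\{R|x|,1\}e^{\mathrm i\vartheta}$, and spread one unit of flux uniformly over $B_R$. The planar energy is at most $C(R^{-2}+\tau^2\log R)$, which can be made arbitrarily small. The annulus construction in Lemma 5.2 joins the vacuum $(\tau,\tau^{-2})$ to $z_0$ at arbitrarily small cost. Thus $\sigma(1)=0$, and $V(L)=o(L)$ by Lemma 5.1.

(ii) *For $G=U(1)$, it suffices to exclude such behavior.* Let $v'$ denote the component of $v\in X$ orthogonal to the fixed subspace. Suppose that $W$ is bounded away from zero on $\{|v'|\le b\}$ for some $b>0$.

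Apply §§3–4 to the Lipschitz section $\phi'/\max\{b,|\phi'|\}$, with $K$ the unit sphere of the charged subspace. The stabilizers on $K$ are finite, so $\Gamma(K)=0$. Moreover, $W(\phi)$ is bounded below wherever this section leaves $K$. Hence $cL\le V(L)\le CL$ whenever some charge is nonzero. This covers the non-compact Abelian Higgs branches with a nonzero Fayet–Iliopoulos term considered in [8].
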